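\documentclass[11pt,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{A minimal radiative linear seesaw with sum rules from a modular $A_4$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-loop linear seesaw in which a modular $A_4$ symmetry forbids both singlet Majorana masses as well as the tree-level lepton-number-violating Dirac mass.
The light neutrino mass matrix is the symmetrized product of the weight-two modular form and its conjugate.
This structure holds to all orders in the gauge and scalar couplings.
Lepton masses and mixings depend on eight real parameters, and we solve the model in closed form.
Two sum rules, valid for any modulus, exclude the inverted hierarchy and fix the CP phases in terms of measured quantities.
With current data we find $m_1=0$, $254^\circ\lesssim\delta_{CP}\lesssim274^\circ$ up to an overall sign, and $\langle m_{ee}\rangle\simeq(3.0-3.6)$ meV.
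\end{abstract}
\maketitle

\section{Introduction}

The origin of neutrino masses is an open problem of the standard model (SM).
The canonical seesaw~\cite{seesaw} explains their size, but typically at a scale that experiments cannot reach.
The linear seesaw~\cite{linear} works at the TeV scale. It uses two kinds of singlet fermions, $N$ and $S$, whose mass matrix in the basis $[\nu,N,S]$ is
\begin{align}
\begin{pmatrix}0&m_D^T&m_D'^T\\ m_D&0&\mu_{NS}\\ m_D'&\mu_{NS}^T&0\end{pmatrix},
\qquad m_D'\ll m_D\ll\mu_{NS}.
\label{eq:ls}
\end{align}
A complete model should explain the small $m_D'$, the diagonal zeros and the observed mixing.

A small $m_D'$ can be generated by a loop. This has been done with a gauged $B-L$ or a global lepton number~\cite{Wang,Das,Batra}, and a related loop-induced Dirac mass has been obtained from a non-invertible fusion rule~\cite{NOS}.
The closest work to ours is that of Nomura and Okada~\cite{NO}.
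They observed that modular weights~\cite{Feruglio} can by themselves forbid $m_D'$ and the $SS$ mass at tree level, while allowing $m_D'$ at one loop.
Their model leaves two issues open.

First, it contains a Majorana mass $M_N$ for $N$, of the same order as $\mu_{NS}$.
This mass drops out of the leading tree-level formula, but $Z$ and Higgs loops bring it back~\cite{loop}.
For one generation with $m_H,M_N\ll\mu_{NS}$ the size of the effect is
\begin{align}
\delta m_\nu\sim\frac{m_H^2+3m_Z^2}{16\pi^2v^2}\,\frac{m_D^2}{\mu_{NS}^2}\,M_N ,\qquad v=246\ {\rm GeV}.
\label{eq:MN}
\end{align}
This is about $0.4$ keV for $m_D/\mu_{NS}=10^{-3}$ and $M_N=100$ GeV.
It has the same loop order as the linear seesaw term and is not included in Ref.~\cite{NO}.
Second, more than twenty real inputs enter the lepton mass matrices, and the predictions come from random scans near $\tau=\omega$ and $i$.

Modular linear seesaws without a loop have also been studied~\cite{Behera,Majhi}.
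The recent model of Ref.~\cite{Majhi} has five coupling ratios besides the modulus, the neutrino mass scale and three charged-lepton couplings.
It assumes a small $M_N$ and allows any value of $\delta_{CP}$.

In this paper we resolve both issues within the framework of Ref.~\cite{NO}, with fewer new fermions and no further symmetry.
All three zeros of Eq.~(\ref{eq:ls}) hold through one loop, so Eq.~(\ref{eq:MN}) is absent.
The loop aligns $m_D'$ with the conjugate of the modular form in $m_D$, whatever the masses running in it.
Eight real parameters then describe the twelve lepton masses, angles and phases, and the predictions follow from two sum rules.
To our knowledge this is the smallest parameter count of any modular linear seesaw, and the sum rules are new.

The paper proceeds as follows.
Sec.~\ref{sec:II} defines the model and derives its mass matrices.
Sec.~\ref{sec:III} derives the sum rules and compares them with data for the normal (NH) and inverted (IH) hierarchies.
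Sec.~\ref{sec:IV} contains our conclusions.

\section{Model setup}
\label{sec:II}

\begin{table}[t]
\begin{tabular}{|c||c|c|c|c|c|c|c|c||c|c|c|c|}\hline\hline
&~$L$~&~$\ell^c_1,\ell^c_2,\ell^c_3$~&~$N$~&~$S$~&~$E$~&~$E^c$~&~$E'$~&~$E'^c$~&~$H$~&~$\eta_1$~&~$\eta_2$~&~$\chi^+$~\\\hline\hline
$SU(2)_L$&$\bm2$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm2$&$\bm2$&$\bm2$&$\bm1$\\\hline
$U(1)_Y$&$-\frac12$&$1$&$0$&$0$&$-1$&$1$&$-1$&$1$&$\frac12$&$-\frac12$&$-\frac12$&$1$\\\hline
$A_4$&$\bm3$&$\bm1$&$\bm1$&$\bm1$&$\bm3$&$\bm3$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm1$\\\hline
$k_I$&$1$&$1,5,3$&$1$&$-1$&$2$&$-2$&$4$&$-4$&$0$&$1$&$-3$&$-3$\\\hline
\end{tabular}
\caption{Field content. All fermions are left-handed Weyl fields. A field transforms with the factor $(c\tau+d)^{-k_I}$.}
\label{tab:1}
\end{table}

The fields are listed in Table~\ref{tab:1}.
We add one pair $(N,S)$, vector-like charged leptons in a triplet and a singlet of $A_4$, two inert doublets and a charged scalar. Only $H$ has a vacuum expectation value.

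As in Ref.~\cite{NO}, we work without supersymmetry, with minimal kinetic terms and with holomorphic modular forms as couplings.
An operator of total weight $k$ made of left-handed fermions and scalars needs a level-3 form of weight $k$ in the matching representation.
In the potential the same rule applies to an operator or to its conjugate, and a conjugate scalar has weight $-k_I$.
Powers of ${\rm Im}\,\tau$ from canonical normalization are absorbed in the couplings.

There are no $A_4$ multiplets of forms with negative or odd weight. The lowest even weights contain~\cite{Feruglio,DKL}
\begin{align}
k=0:\ \bm1,\qquad k=2:\ \bm3,\qquad k=4:\ \bm1,\bm1',\bm3,\qquad k=6:\ \bm1,\bm3_I,\bm3_{II}.
\end{align}
The weight-two triplet $(y_1,y_2,y_3)$ obeys $y_2^2+2y_1y_3=0$, and $y_1\neq0$ in the fundamental domain. We can therefore express everything through
\begin{align}
t\equiv y_2/y_1=-6q^{1/3}(1-5q+32q^2+\cdots),\qquad q=e^{2\pi i\tau}.
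\label{eq:t}
\end{align}
Define
\begin{align}
&Y=\left(1,\,t,\,-\tfrac12t^2\right)^T,\qquad Z=\left(-\tfrac12t^2,\,1,\,t\right)^T,\qquad
V=\left(1+\tfrac12t^3,\ \tfrac14t^4-t,\ \tfrac32t^2\right)^T,\nn\\
&A=1-t^3,\qquad B=2t+\tfrac14t^4,\qquad C=1+\tfrac52t^3-\tfrac18t^6 .
\end{align}
Up to a factor $y_1^{k/2}$, which we also absorb, the forms are
\begin{align}
&Y^{(2)}_{\bm3}=Y,\qquad Y^{(4)}_{\bm3}=V,\qquad Y^{(6)}_{\bm3_I}=AY,\qquad Y^{(6)}_{\bm3_{II}}=BZ,\nn\\
&Y^{(4)}_{\bm1}=A,\qquad Y^{(4)}_{\bm1'}=B,\qquad Y^{(6)}_{\bm1}=C.
\end{align}
The invariant of two triplets is $[XX']=X_1X'_1+X_2X'_3+X_3X'_2$. We write all flavor vectors in the basis $(L_1,L_3,L_2)$.

Since the total weight must be even, every operator contains an even number of the fields $E,E^c,E',E'^c,\eta_{1,2},\chi^\pm$. This is an accidental dark parity.
Among the renormalizable, gauge-invariant and parity-even lepton operators, the following have no form to go with them:
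\begin{align}
\text{negative weight}:&\quad SS,\ \ E'^cE,\ \ E'^cL\eta_{1},\ \ E'^cL\eta_{2},\ \ E^cL\eta_2,\ \ ES\chi^+,\ \ E'^cS\chi^-,\nn\\
\text{triplets of weight }0:&\quad SLH,\ \ EN\chi^+,\ \ E^cS\chi^-,\nn\\
\text{singlets of weight }2:&\quad NN,\ \ E'N\chi^+ .
\label{eq:forbid}
\end{align}
All the others appear in
\begin{align}
-{\cal L}_\ell={}&\alpha_\ell\,\ell_1^c[YL]H^\dagger+\beta_\ell\,\ell_2^c[(AY+gBZ)L]H^\dagger+\gamma_\ell\,\ell_3^c[VL]H^\dagger\nn\\
&+y_N N[YL]H+\mu_{NS}NS+M_E[E^cE]+M_{E'}E'^cE'+m_X[YE^c]E'\nn\\
&+f[E^cL]\eta_1+y_SE'S\chi^++h_1[YE^c]N\chi^-+h_2E'^cN\chi^-+{\rm h.c.}
\label{eq:L}
\end{align}
The scalar potential is
\begin{align}
{\cal V}={}&-\mu_H^2|H|^2+\sum_{i}m_{\eta_i}^2|\eta_i|^2+m_\chi^2|\chi^+|^2
+\left(m_{12}^2\,\eta_2^\dagger\eta_1+\mu\,\eta_2^\dagger H\chi^-+{\rm h.c.}\right)+\text{quartic terms},
\label{eq:V}
\end{align}
where $m_{12}^2\propto A$ and $\mu\propto C$. The term $\eta_1^\dagger H\chi^-$ is a singlet of weight two and is absent.

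Assign lepton number $+1$ to $L,S,E,E'$, $-1$ to $\ell^c,N,E^c,E'^c$, and $-2$ to $\chi^+$.
Every term of Eq.~(\ref{eq:L}) conserves it.
So do all quartic terms, because gauge invariance forces them to contain $\chi^+$ and $\chi^-$ equally often.
Lepton number is thus an accidental symmetry, broken only by the soft parameter $\mu$.

\subsection{Charged-lepton mass matrix}

The first line of Eq.~(\ref{eq:L}) gives
\begin{align}
m_\ell=\frac{v}{\sqrt2}\begin{pmatrix}\alpha_\ell\,Y^T\\ \beta_\ell\,(AY+gBZ)^T\\ \gamma_\ell\,V^T\end{pmatrix}.
\end{align}
Rows of different weights are a familiar device; see for example Ref.~\cite{OSTY}.
The couplings $\alpha_\ell,\beta_\ell,\gamma_\ell$ can be made real, while $g$ is complex.
Throughout we take $\alpha_\ell\ll\beta_\ell\ll\gamma_\ell$, so that these three couplings fix $m_e,m_\mu,m_\tau$ in this order.

Write the left-handed mass eigenstates as $r_\alpha^T(L_1,L_3,L_2)^T$ with orthonormal vectors $r_\alpha$.
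At leading order in the mass ratios they follow from orthogonalizing the rows, starting with the third:
\begin{align}
r_\tau=\frac{V}{|V|},\qquad r_e=\frac{n^*}{|n|},\qquad
n=gB\left(t,\,1,\,-\tfrac12t^2\right)^T-(1+g)A\left(-\tfrac12t^2,\,t,\,1\right)^T .
\label{eq:r}
\end{align}
Indeed $n^TV=0$, $n^TY=gB^2$ and $n^TZ=-AB$, so $n$ annihilates the second and third rows.
For $AB\ne0$, varying $g$ takes $r_e$ over all directions orthogonal to $r_\tau$, apart from the limit $g\to\infty$.

First-order perturbation theory for $m_\ell^\dagger m_\ell$ rotates $r_\tau$ by an angle
\begin{align}
\theta_\ell\simeq(m_\mu/m_\tau)^2\cot\vartheta ,
\end{align}
where $\vartheta$ is the angle between the second and third rows.
The second row lies in the span of $Y$ and $Z$. Since $|Y\times Z|=|V|$ and $(Y\times Z)^TV=B^2$, we have for every $g$
\begin{align}
\sin\vartheta\ge|B|^2/|V|^2 .
\label{eq:bound}
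\end{align}
We use this bound below to control $\theta_\ell$. The correction to $r_e$ is of order $(m_e/m_\mu)^2$ and is negligible.

\subsection{Heavier charged-lepton mass matrix}

With rows $(E^c_1,E^c_2,E^c_3,E'^c)$ and columns $(E_1,E_3,E_2,E')$, the mass matrix is
\begin{align}
{\cal M}_E=\begin{pmatrix}M_E\,\bm1_3&m_X\bar Y^*\\0&M_{E'}\end{pmatrix},
\qquad \bar Y\equiv\left(1,\,-\tfrac12t^{*2},\,t^*\right)^T .
\end{align}
Two states have mass $|M_E|$.
The state along $\bar Y^*$ mixes with $E'$, giving masses $M_\pm$ with $M_+M_-=|M_EM_{E'}|$ and $M_+^2+M_-^2=|M_E|^2+|M_{E'}|^2+|m_X|^2|Y|^2$.
Inverting this $2\times2$ block gives the chirality-flipping Euclidean propagator between $E'$ and $E^c_i$,
\begin{align}
\left[{\cal M}_E^\dagger\,(p^2+{\cal M}_E{\cal M}_E^\dagger)^{-1}\right]_{4i}
=\frac{m_X^*\,p^2}{(p^2+M_+^2)(p^2+M_-^2)}\,\bar Y_i .
\label{eq:prop}
\end{align}
It points along $\bar Y$ for all momenta and masses. This is how the conjugate form enters the model.

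\subsection{Neutral fermion mass matrix}

At tree level only $\mu_{NS}$ and $m_D=(y_Nv/\sqrt2)\,Y^T$ are present, and the light neutrinos are massless.

A one-loop mass term that violates lepton number needs $\mu$, and hence dark particles in the loop.
Charge conservation then requires one vertex with $E^c$ or $E'^c$ and one with $E$ or $E'$.
The fields $\nu$ and $N$ have only vertices of the first kind, and $S$ has only one of the second kind.
The $\nu\nu$, $NN$ and $SS$ entries therefore vanish at one loop.
The $NS$ entry is merely renormalized. The $\nu$--$N$ kinetic mixing induced by $h_{1,2}$ does not change the rank of the mass matrix and gives no light mass at this order.

It remains to compute the $\nu S$ entry.
Let $m_{C_{1,2,3}}$ be the masses of the charged scalars, and include in $m_{12}^2$ its shift from the quartic terms.
There is no direct $\eta_1^-$--$\chi^-$ mass term, so the propagator is
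\begin{align}
\langle\eta_1^-\chi^+\rangle=\frac{(m_{12}^2)^*\,\mu v/\sqrt2}{\prod_s(p^2+m_{C_s}^2)} .
\end{align}
Multiplying by Eq.~(\ref{eq:prop}) and integrating over $p$, we obtain
\begin{align}
m_D'&=-\frac{fy_S\,m_X^*\,(m_{12}^2)^*\mu\,v}{16\sqrt2\,\pi^2}\;I\;\bar Y^T,\qquad
I=\int_0^\infty\frac{z^2\,dz}{(z+M_+^2)(z+M_-^2)\prod_s(z+m_{C_s}^2)} .
\label{eq:mDp}
\end{align}
The integral is finite and positive, and equals $1/(12M^4)$ for a common mass $M$.
The product $A^*C\bar Y$ in Eq.~(\ref{eq:mDp}) is a non-holomorphic triplet of weight zero.
This is why the loop can generate an operator that Eq.~(\ref{eq:forbid}) forbids at tree level.

We have thus obtained Eq.~(\ref{eq:ls}) with all its zeros.
After removing an overall phase, the light mass matrix $-(m_D^Tm_D'+m_D'^Tm_D)/\mu_{NS}$ becomes
\begin{align}
m_\nu=m_0\left(ab^T+ba^T\right),\qquad
a=\frac{Y}{|Y|},\quad b=\frac{A}{|A|}\frac{\bar Y}{|Y|},\quad m_0=\frac{|m_D||m_D'|}{|\mu_{NS}|}.
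\label{eq:mnu}
\end{align}
The two-vector form is common to all linear seesaws with one singlet pair~\cite{Gavela}.
The new feature is that $\tau$ fixes both vectors.
Lepton masses and mixings therefore depend on the eight real parameters
\begin{align}
{\rm Re}\,\tau,\quad{\rm Im}\,\tau,\quad{\rm Re}\,g,\quad{\rm Im}\,g,\quad\alpha_\ell,\quad\beta_\ell,\quad\gamma_\ell,\quad m_0 .
\end{align}

The data require $m_0\simeq29$ meV, so $|m_D'|\simeq29$ eV if $|m_D/\mu_{NS}|=10^{-3}$.
For dark masses near a common value $M$, this is obtained for example with $f=y_S=10^{-2}$, $|m_XY|/M=|m_{12}^2|/M^2=0.3$ and $|\mu|/M\simeq0.04$.

\subsection{Higher orders}

Beyond one loop the Majorana entries need not vanish, although they are proportional to $\mu$.
We now show that Eq.~(\ref{eq:mnu}) nevertheless survives.
Let $\kappa_{ij}$ be the coefficient of $(L_iH)(L_jH)$ after all new fields are integrated out.

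First combine a lepton-number rotation by $\pi/2$ with $\eta_{1,2}\to-\eta_{1,2}$.
This leaves Eqs.~(\ref{eq:L}) and (\ref{eq:V}) invariant except for $f\to-f$, and it reverses the sign of $(LH)^2$.
Hence $\kappa$ is odd in $f$.
Next take $L\to-L$ and $\ell^c\to-\ell^c$, which reverses $f$ and $y_N$ and preserves $(LH)^2$.
Hence $\kappa$ is also odd in $y_N$.

The leading term is thus linear in each of $f$ and $y_N$.
If the charged-lepton Yukawa couplings are neglected, these two vertices must supply the two external leptons. Then
\begin{align}
\kappa_{ij}=fy_N\,(Y_iW_j+W_iY_j),
\end{align}
where the $f$ vertex passes the index $j$ to the triplet $E^c$, and $W$ is built from all the remaining couplings.
Those couplings break the $U(3)$ acting on $(E,E^c)$ only through $m_X$ and $h_1$, which multiply the same combination $[YE^c]$.
They preserve the $U(2)$ acting on the two orthogonal states.
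The vector $W$ must be invariant under this $U(2)$, so $W\propto\bar Y$.

Gauge, scalar and quark couplings, and also $y_S$ and $h_{1,2}$, therefore change only $m_0$, at any loop order.
Corrections to the flavor structure are of relative order $|m_D/\mu_{NS}|^2$ or $(|f|^2,|y_N|^2,\gamma_\ell^2)/16\pi^2$, up to logarithms.
These factors are of order $10^{-6}$ in the example above with $\mu_{NS}\sim1$ TeV.

\section{Sum rules and phenomenology}
\label{sec:III}

From $Y^\dagger\bar Y=A^*$ we have $\rho\equiv a^\dagger b=|A|/|Y|^2$.
The vectors $p_\pm=(a\pm b)/\sqrt{2(1\pm\rho)}$ are orthonormal, and
\begin{align}
m_\nu=m_+\,p_+p_+^T-m_-\,p_-p_-^T,\qquad m_\pm=m_0(1\pm\rho).
\label{eq:diag}
\end{align}
One neutrino, along the unit vector $p_0\propto(a\times b)^*$, is massless, and $\rho=(m_+-m_-)/(m_++m_-)$ is measured.
We denote flavor components by $a_\alpha=r_\alpha^\dagger a$, and similarly for the other vectors.
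Up to column phases, the complex conjugates of $p_{0\alpha}$ and $p_{\pm\alpha}$ are the entries of the mixing matrix $U$.

The key point is that $r_\tau$, $a$ and $b$ are all independent of $g$.
The mass ratio and the third row of $U$, including one Majorana phase, are then four functions of the single complex number $t$. They must obey two relations.

To find them, set
\begin{align}
u=\tfrac12|t|^2,\quad w={\rm Re}\,t^3,\quad K=|Y|^4=(1+u)^4,\quad
\xi=t(1-u)-\tfrac12t^{*2},\quad x=|\xi|^2/K .
\end{align}
We trade $(u,w)$ for $(\rho,x)$ through
\begin{align}
K\rho^2=1-2w+8u^3,\qquad Kx=2u-3u^2+2u^3-w(1-u).
\label{eq:uw}
\end{align}
Direct multiplication gives
\begin{align}
V^\dagger Y=(1+u)\left(1-3u+\tfrac12t^{*3}\right),\qquad V^\dagger\bar Y=C^*,\qquad V^T(Y\times\bar Y)=B\xi^* .
\end{align}
The required moduli are
\begin{align}
|V|^2&=1+2u+9u^2+2u^3+u^4+w(1-u)=K(1-x),\nn\\
|B|^2&=8u+u^4+2uw=K(1+2x-\rho^2),\nn\\
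\left|1-3u+\tfrac12t^{3}\right|^2&=(1-3u)^2+2u^3+w(1-3u)=K(\rho^2-3x),\nn\\
|C|^2&=1+52u^3+u^6+5w(1-u^3)-\tfrac12w^2\nn\\
&=\frac{K^2}{2(1+u)^2}\left[2-10x-x^2+\rho^2(1+2x-\rho^2)\right].
\label{eq:ids}
\end{align}
The last equality in each case is verified by inserting Eq.~(\ref{eq:uw}) and comparing powers of $w$. It follows that
\begin{align}
|a_\tau|^2=\frac{\rho^2-3x}{1-x},\qquad
|b_\tau|^2=\frac{2-10x-x^2+\rho^2(1+2x-\rho^2)}{2(1-x)} .
\label{eq:ab}
\end{align}
Using $|Y\times\bar Y|^2=K(1-\rho^2)$, we also get
\begin{align}
|p_{0\tau}|^2=\frac{x\,(1+2x-\rho^2)}{(1-x)(1-\rho^2)} .
\label{eq:S1}
\end{align}
The definition of $p_\pm$ and the normalization of the third row imply
\begin{align}
|a_\tau|^2+|b_\tau|^2=(1-\rho)\left(1-|p_{0\tau}|^2\right)+2\rho\,|p_{+\tau}|^2 ,
\end{align}
and therefore
\begin{align}
|p_{+\tau}|^2=\frac{\rho(2-\rho)(1+\rho)^3-2(1+\rho)(6+2\rho-\rho^2)\,x+(3-\rho)\,x^2}{4\rho(1+\rho)(1-x)} .
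\label{eq:S2}
\end{align}
Eliminating $x$ between Eqs.~(\ref{eq:S1}) and (\ref{eq:S2}) gives the first sum rule, which fixes $\cos\delta_{CP}$.

The second sum rule concerns the phases $\varphi_\alpha=\arg(p_{+\alpha}p_{-\alpha}^*)$. Expressing $a$ and $b$ through $p_\pm$, we find
\begin{align}
|a_\alpha|^2=\frac{1+\rho}2|p_{+\alpha}|^2+\frac{1-\rho}2|p_{-\alpha}|^2+\sqrt{1-\rho^2}\,|p_{+\alpha}p_{-\alpha}|\cos\varphi_\alpha .
\label{eq:S3}
\end{align}
Together with Eq.~(\ref{eq:ab}), this fixes the Majorana phase $\varphi_\tau$ up to its sign.
Both sum rules hold for any $\tau$ and $g$, up to the small rotation $\theta_\ell$.

All numbers below are direct evaluations of these formulas. No parameter scan or $\chi^2$ fit is involved.

\subsection{NH}

Here $(p_0,p_-,p_+)$ correspond to $(\nu_1,\nu_2,\nu_3)$.
We use the NuFit 7.0 best-fit values (variant with ATM-IC23)~\cite{NuFit}, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$:
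\begin{align}
s_{12}^2=0.3039,\quad s_{13}^2=0.02240,\quad
\Delta m_{21}^2=7.451\times10^{-5}\,{\rm eV}^2,\quad\Delta m_{31}^2=2.514\times10^{-3}\,{\rm eV}^2 .
\end{align}
They give $m_2=8.632$ meV, $m_3=50.14$ meV and $\rho=0.70626$.
Equations~(\ref{eq:S2}) and (\ref{eq:S1}) become
\begin{align}
c_{23}^2c_{13}^2=\frac{0.94163-4.89461\,x+0.47586\,x^2}{1-x},\qquad
|U_{\tau1}|^2=\frac{x\,(1+3.9904\,x)}{1-x}.
\end{align}
The first equation determines $x$ from $\theta_{23}$; its other root exceeds one and is unphysical. The second then gives
\begin{align}
\cos\delta_{CP}=\frac{s_{12}^2s_{23}^2+c_{12}^2c_{23}^2s_{13}^2-|U_{\tau1}|^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}}
\simeq-0.02-2.5\,(s_{23}^2-0.48).
\label{eq:cd}
\end{align}
CP violation is thus close to maximal over the whole $3\sigma$ range $0.441\le s_{23}^2\le0.581$.

The orthogonality of the first and third rows of $U$ gives
\begin{align}
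\cos(\varphi_e-\varphi_\tau)=\frac{|U_{e1}U_{\tau1}|^2-|U_{e2}U_{\tau2}|^2-|U_{e3}U_{\tau3}|^2}{2|U_{e2}U_{\tau2}U_{e3}U_{\tau3}|},
\label{eq:tri}
\end{align}
and $\sin\delta_{CP}$ has the sign of $\sin(\varphi_\tau-\varphi_e)$.
The effective mass for neutrinoless double beta decay is
\begin{align}
\langle m_{ee}\rangle=\left|m_3|U_{e3}|^2e^{2i\varphi_e}-m_2|U_{e2}|^2\right| .
\end{align}
For each sign of $\delta_{CP}$ there are two solutions, corresponding to the two signs of $\varphi_\tau$. They are shown in Table~\ref{tab:2}.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|c|c|}\hline\hline
~$s_{23}^2$~&$x$&$\tau$&~$\delta_{CP}$~&~$\langle m_{ee}\rangle$ [meV]~&$|a_e|^2$&~$|a_\tau|^2$~\\\hline\hline
0.441&~0.0918~&~$\mp0.347+1.155i$~&$274^\circ$&3.1, 3.6&~0.096, 0.048~&0.246\\\hline
0.480&0.0999&$\mp0.328+1.143i$&$269^\circ$&3.2, 3.5&0.093, 0.041&0.221\\\hline
0.546&0.1132&$\mp0.302+1.121i$&$260^\circ$&3.4, 3.2&0.085, 0.031&0.179\\\hline
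0.581&0.1202&$\mp0.290+1.108i$&$254^\circ$&3.6, 3.0&0.079, 0.026&0.157\\\hline
\end{tabular}
\caption{Predictions for NH. The first and last rows are the $3\sigma$ limits of Ref.~\cite{NuFit}, and the middle rows are the best-fit values of Refs.~\cite{NuFit} and \cite{Valencia}. The first entry of each pair belongs to the upper sign of ${\rm Re}\,\tau$. The map $(\tau,g)\to(-\tau^*,g^*)$ reverses the sign of $\delta_{CP}$.}
\label{tab:2}
\end{table}

We must still check that the model reaches these points. Eliminating $w$ from Eq.~(\ref{eq:uw}) gives
\begin{align}
(1+u)^3\left[\rho^2(1-u)-2x\right]=(1-2u)^3 .
\end{align}
The four rows of Table~\ref{tab:2} have
\begin{align}
(u,w)=(0.1429,\,0.0861),\ (0.1506,\,0.0765),\ (0.1651,\,0.0584),\ (0.1737,\,0.0476).
\end{align}
Each satisfies $|w|<(2u)^{3/2}$, so $t$ exists and Eq.~(\ref{eq:t}) gives $\tau$.
Since $|\cos\delta_{CP}|<1$, there are unit vectors orthogonal to $r_\tau$ with the measured $|U_{ei}|$, and Eq.~(\ref{eq:r}) gives $g$.
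For $s_{23}^2=0.480$ the two solutions are
\begin{align}
(t,g)=(-0.4254+0.3468i,\ -0.2499-0.1258i),\quad(-0.4254-0.3468i,\ 0.1182+0.1973i).
\end{align}
Substituting either one in Eqs.~(\ref{eq:r}) and (\ref{eq:mnu}) returns the input angles and mass ratio, together with $\delta_{CP}=269^\circ$.
The first has $\varphi_\tau=-153.4^\circ$ and $\varphi_e=-58.5^\circ$.

There are two main uncertainties at fixed $\theta_{23}$.
The $1\sigma$ error of $s_{12}^2$, $\pm0.0055$, shifts $\delta_{CP}$ by about $2^\circ$.
Equations~(\ref{eq:bound}) and (\ref{eq:ids}) give $\sin\vartheta\ge(1+2x-\rho^2)/(1-x)>0.75$. Hence $\theta_\ell\lesssim3\times10^{-3}$, which shifts $\delta_{CP}$ by at most about $2^\circ$.

The solutions with $\delta_{CP}=86^\circ-106^\circ$ lie outside the $3\sigma$ ranges of both global fits~\cite{NuFit,Valencia}.
The remaining interval, $254^\circ-274^\circ$, lies inside the $2\sigma$ range $155^\circ-278^\circ$ of Ref.~\cite{Valencia}.
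It is above the best-fit values, $207^\circ$~\cite{NuFit} and $194^\circ$~\cite{Valencia}, so DUNE and Hyper-Kamiokande can exclude the model if these values persist.

The mass sum is $58.8$ meV, the lowest that oscillation data allow.
It satisfies the DESI DR2 bound of $64$ meV, and the latest $\Lambda$CDM limit is very close to it~\cite{DESI}.
The range of $\langle m_{ee}\rangle$ is the upper part of the interval $(1.4-3.7)$ meV allowed by $m_1=0$ alone.

Finally, the heavy pseudo-Dirac neutrino mixes with $\nu_\alpha$ with strength $|a_\alpha|^2|m_D/\mu_{NS}|^2$.
Its flavor composition is therefore predicted. For $s_{23}^2=0.480$ it is $e:\mu:\tau=0.09:0.69:0.22$ or $0.04:0.74:0.22$.

\subsection{IH}

Here $p_0$ corresponds to $\nu_3$, and $\rho=(m_2-m_1)/(m_2+m_1)\simeq0.0075$.
Positivity of $|a_\tau|^2$ in Eq.~(\ref{eq:ab}) requires $x\le\rho^2/3$. Equation~(\ref{eq:S1}) then gives
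\begin{align}
|U_{\tau3}|^2\lesssim2\times10^{-5}.
\end{align}
The rotation $\theta_\ell$ cannot change this, because $\sin\vartheta\ge1-\rho^2$ makes it smaller than $10^{-4}$.
The data require $|U_{\tau3}|>0.6$~\cite{NuFit}. IH is therefore excluded for all $\tau$ and $g$.

\section{Summary and discussion}
\label{sec:IV}

We have built a radiative linear seesaw in which modular $A_4$ invariance enforces the full texture of Eq.~(\ref{eq:ls}).
This removes the Majorana mass that remains in Ref.~\cite{NO}, along with its one-loop contribution to the neutrino masses.
It also reduces the number of real inputs from more than twenty to eight, and replaces scans near fixed points by sum rules valid for any modulus.
The model predicts NH with $m_1=0$, $\delta_{CP}\simeq\pm(86^\circ-106^\circ)$ correlated with $\theta_{23}$ through Eq.~(\ref{eq:cd}), and $\langle m_{ee}\rangle\simeq(3.0-3.6)$ meV.

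We close with the limits of these results.
The flavor predictions assume the ordering $\alpha_\ell\ll\beta_\ell\ll\gamma_\ell$ and minimal kinetic terms, which modular invariance does not guarantee~\cite{CRR}.
Holomorphy of the couplings is also an assumption, here as in Ref.~\cite{NO}.
Polyharmonic Maa\ss{} forms~\cite{QuDing} would allow the operators in Eq.~(\ref{eq:forbid}), so that framework would need an additional symmetry.
Tree-level models of other types reach seven parameters with $A_4$ and a generalized CP symmetry~\cite{QuDing}, or six with $S_4'$~\cite{Li}; our claim of minimality concerns the linear seesaw only.
The dark parity can stabilize a neutral component of $\eta_{1,2}$, but we have not computed its relic density.

\end{document}
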